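\documentclass[prd,aps,preprint,amsmath,amssymb,nofootinbib,eqsecnum,tightenlines]{revtex4-1}
\usepackage{bm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\grad}{\bm{\nabla}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Confinement and Chiral Phase Transitions: Quantum Corrections to the Polyakov Loop Kinetic Term and a Sharp Limit on Their Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The tree-level kinetic term of the Polyakov loop was recently shown to change the gravitational-wave signal of confinement by one to two orders of magnitude, and its quantum corrections were left open. We treat them in two ways. First, we compute the one-loop kinetic term of the quasi-particle model in closed form, for every color number $N$, every gluon mass and all eigenvalues of the Wilson line. Second, we prove a lower bound on the inverse duration $\wt\beta$ of the transition that holds for \emph{every} positive field-dependent kinetic term. It is an explicit function of the effective potential, and it cannot be improved. For the polynomial potentials with $N=3,4,6,8$ it gives $\wt\beta\ge2.1\times10^4$, $3.0\times10^4$, $5.0\times10^3$ and $5.3\times10^3$ at $S_3/T=140$, up to a small term from the explicit temperature dependence of the kinetic term. At fixed transition strength and wall velocity, no field-dependent correction can therefore raise the signal by a factor of five above its tree-level value. For the chiral transition we obtain the one-loop kinetic mixing between the condensate and the Polyakov loop.
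\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A first-order phase transition in the early universe leaves a stochastic background of gravitational waves (GWs), which planned detectors will search for~\cite{Caprini}. Confinement in a dark $SU(N)$ Yang-Mills sector is one of the simplest candidates, since it is of first order for all $N\ge3$~\cite{Huang,Halverson,KangRoadmap}. The signal is controlled by the bubble nucleation rate. To compute this rate one needs both the effective potential and the kinetic term of the order parameter, the traced Polyakov loop (PL) $l$.

The potential is constrained by lattice thermodynamics. The usual choices are the polynomial model~\cite{Pisarski,Huang}, the Haar-measure model~\cite{Haar}, and the quasi-particle model, in which the potential is the one-loop free energy of massive gluons and massless ghosts~\cite{Reinosa,KangQP}.

Much less is known about the kinetic term. Dumitru and Pisarski proposed a coefficient proportional to $NT^2/g^2$~\cite{Dumitru}. Huber, Phipps and Reichert matched a field-independent coefficient to the lattice interface tension~\cite{Huber}. Hua, Kang and Zhu derived the field dependence from the classical Lagrangian and found that it changes the GW amplitude by one to two orders of magnitude~\cite{Hua}. They pointed out that quantum corrections could change it substantially again, and left this as an open problem.

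For massless gluons the one-loop correction has long been known~\cite{BGKP,GKA,Diakonov,Gies}. The massless one-loop theory has no confinement transition, however, and its kinetic term has a large negative pole where two eigenvalues meet. In the massive theory, propagators in a constant background have been computed~\cite{Tresmontant}, but we know of no calculation of the kinetic term of the background itself. Moreover, no finite loop order can settle the problem at strong coupling. A statement that covers all kinetic terms at once is therefore needed. The known bounds on the bounce~\cite{Brown,Sato} concern the action and not its temperature derivative, and they depend on the kinetic term. A weak signal has been argued from the limited supercooling~\cite{Agrawal} and found numerically for constant kinetic terms~\cite{Huber}, but neither result covers an unknown function of $l$.

In this paper we supply both missing pieces. Equation~\eqref{kappa} is the one-loop kinetic term of the quasi-particle model. Equation~\eqref{bound} is the best possible lower bound on the inverse duration of the transition over all positive kinetic terms. It implies that, for the polynomial potentials, the enhancement found in Ref.~\cite{Hua} is already close to the largest possible one.

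The paper is arranged as follows. Section~\ref{sec:rate} collects the identities obeyed by the bounce. Section~\ref{sec:conf} gives the one-loop kinetic term, the bound and the consequences for GWs. Quarks are added in Sec.~\ref{sec:chiral}, and Sec.~\ref{sec:concl} concludes. The loop integrals and the proofs are in the appendices. All new numbers are hand evaluations of the closed formulas given here; no bounce equation was solved numerically.

\section{The Bubble Nucleation Rate and Its Temperature Dependence}\label{sec:rate}

The thermal nucleation rate is proportional to $e^{-S}$, where $S=S_3/T$ is the action of the critical bubble~\cite{Linde}. We write the free energy density, to two derivatives, as $\frac12T^2Z(l,T)(\grad l)^2+V(l,T)$ with $Z>0$. The true vacuum is $l=0$, and the false vacuum $l=l_f(T)$ is a non-degenerate minimum. We define
\begin{equation}
u(l,T)=\frac{V(l,T)-V(l_f,T)}{T^4},\qquad w(l,T)=T\,\frac{\partial u}{\partial T}\bigg|_l .
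\end{equation}
Both functions vanish at $l_f$. With $r$ measured in units of $1/T$,
\begin{equation}
S=\mathcal K+\mathcal U,\qquad \mathcal K=4\pi\int_0^\infty dr\,r^2\,\frac Z2\,l'^2,\qquad \mathcal U=4\pi\int_0^\infty dr\,r^2u .
\end{equation}
In terms of $\chi=\int\sqrt Z\,dl$ this is a canonical scalar theory, so the theorem of Coleman, Glaser and Martin applies~\cite{CGM}. The bounce of least action is spherically symmetric and monotone, and it minimizes $\mathcal K$ at fixed $\mathcal U<0$ up to a rescaling of $r$. Equivalently,
\begin{equation}\label{CGM}
S=\min_{\mathcal U<0}\ \frac{2}{3^{3/2}}\,\frac{\mathcal K^{3/2}}{(-\mathcal U)^{1/2}} .
\end{equation}
In particular $Z\to cZ$ gives $S\to c^{3/2}S$.

The bounce obeys $Z(l''+2l'/r)+\frac12(\partial_lZ)\,l'^2=\partial_lu$ and approaches $l_f$ exponentially. The quantity $E=\frac12Zl'^2-u$ then satisfies $E'=-2Zl'^2/r$, and hence
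\begin{equation}
(r^nE)'=r^{n-1}\Big[(n-4)\tfrac12Zl'^2-nu\Big].
\end{equation}
Integrating with $n=3$ gives Derrick's relation~\cite{Derrick}, and $n=4$ gives a sum rule:
\begin{equation}\label{sumrule}
S=-2\,\mathcal U=\tfrac23\,\mathcal K,\qquad \int_0^\infty dr\,r^3\,u\big(l(r)\big)=0 .
\end{equation}

The inverse duration is $\wt\beta=T\,dS/dT$ at the nucleation temperature. The bounce is a stationary point, so only the explicit temperature dependence contributes, as in the nucleation theorem of Ref.~\cite{Kashchiev}. This gives
\begin{equation}\label{beta}
\wt\beta=W+\tfrac32\,S\,\big\langle T\partial_T\ln Z\big\rangle,\qquad W=4\pi\int_0^\infty dr\,r^2\,w\big(l(r)\big),
\end{equation}
where the average is weighted with the gradient energy. The function $Z$ has dropped out of $W$, of $S=-2\,\mathcal U$ and of the sum rule. It affects them only through the profile $l(r)$, and this is what makes a bound for all $Z$ possible.

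\section{Quantum corrections to the PL kinetic term in the confinement phase transition}\label{sec:conf}

\subsection{One-loop renormalization factor for pure Yang-Mills theory}

The quasi-particle model~\cite{Reinosa,KangQP} splits the gauge field as $A=\bar A+a$ and has the Euclidean Lagrangian
\begin{equation}
\mathcal L=\frac1{g^2}\Tr\Big[\frac12F_{\mu\nu}F_{\mu\nu}+M^2a_\mu a_\mu\Big].
\end{equation}
It is quantized in the Landau-DeWitt gauge $\bar D_\mu a_\mu=0$, with massless ghosts. We take a static background and leave all eigenvalues free:
\begin{equation}
\bar A_4=2\pi T\diag\big(q_1(\bm x),\dots,q_N(\bm x)\big),\qquad \sum_jq_j=0,\qquad l=\frac1N\sum_je^{2\pi iq_j}.
\end{equation}
With $q_{jk}=q_j-q_k$, the kinetic term through one loop has the form
\begin{equation}\label{Lkin}
\mathcal L_{\rm kin}=(2\pi T)^2\sum_{j\ne k}\kappa(q_{jk})\,(\grad q_{jk})^2 .
\end{equation}
At tree level $\mathcal L_{\rm kin}=g^{-2}\Tr(\grad\bar A_4)^2$, so that $\kappa=1/(2Ng^2)$.

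The diagonal fluctuations do not couple to the background. Each ordered pair $j\neq k$ counts as one real field of unit charge in the Abelian background $\varphi=2\pi Tq_{jk}$. On its $n$th Matsubara mode $D_4=i\omega$, with $\omega=2\pi Tn+\varphi$. We define
\begin{equation}
H_0=-D^2,\qquad (H_1)_{\mu\nu}=-D^2\delta_{\mu\nu}-2[D_\mu,D_\nu],\qquad (d\chi)_\mu=D_\mu\chi ,
\end{equation}
so that $d^\dagger d=H_0$. On fields that obey the gauge condition, the fluctuation operator is $H_1+M^2$. Imposing the condition with a Lagrange multiplier and adding the ghosts gives, for each pair,
\begin{equation}\label{Gamma1}
\Gamma_1=\tfrac12\Tr\ln(H_1+M^2)+\tfrac12\Tr\ln\big[d^\dagger(H_1+M^2)^{-1}d\big]-\Tr\ln H_0 .
\end{equation}

For a constant background the second determinant factorizes. For a varying background it does not, because
\begin{equation}\label{inter}
H_1d=dH_0+j,\qquad j_\mu=-i\,\delta_{\mu4}\nabla^2\varphi .
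\end{equation}
This follows by commuting $D_\mu$ through $D^2$. With $G_i=(H_i+M^2)^{-1}$ it implies $d^\dagger G_1d=H_0G_0-d^\dagger G_1jG_0$. The current $j$ already contains two derivatives. We therefore keep it to first order and evaluate its coefficient in a constant background, where $d^\dagger j=-\omega\nabla^2\varphi$. To two derivatives,
\begin{equation}\label{Gamma2}
\begin{split}
\Gamma_1={}&\tfrac12\Tr\ln(H_1+M^2)-\tfrac12\Tr\ln(H_0+M^2)-\tfrac12\Tr\ln H_0\\
&+\frac12\int d^4x\,\nabla^2\varphi\int_Q\frac{\omega}{Q^2(Q^2+M^2)} .
\end{split}
\end{equation}
Here $Q^2=\omega^2+\bm k^2$ and $\int_Q=T\sum_n\int d^3k/(2\pi)^3$. For constant $\varphi$ the first line is the known quasi-particle potential.

The gradient expansion of Eq.~\eqref{Gamma2} is carried out in Appendix~\ref{app:loop}. The function $\kappa$ is even and has period one. For $0<q<1$, in the $\overline{\rm MS}$ scheme,
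\begin{equation}\label{kappa}
\boxed{\begin{aligned}
16\pi^2\kappa(q)={}&\frac{8\pi^2}{Ng^2(\mu)}-\frac72\ln\frac\mu M-\frac16\ln\frac{\mu}{4\pi T}-\frac13+\frac{\psi(q)+\psi(1-q)}{12}\\
&-\frac{8\pi^2T^2}{M^2}B_2(q)-\sum_{k=1}^\infty c\Big(\frac{kM}{T}\Big)\cos2\pi kq .
\end{aligned}}
\end{equation}
In this formula $\psi$ is the digamma function, $B_2(q)=q^2-q+\frac16$, and
\begin{equation}
c(\zeta)=7K_0(\zeta)+\zeta K_1(\zeta)-4K_2(\zeta).
\end{equation}

There are two checks. The coefficients of $\ln\mu$ add up to $-\frac72-\frac16=-\frac{11}3$, which cancels the running of the first term. For $M\to0$ one finds
\begin{equation}\label{massless}
16\pi^2\kappa=\frac{8\pi^2}{Ng^2(\mu)}+\frac{11}6\Big[\psi(q)+\psi(1-q)-2\ln\frac\mu{4\pi T}+\frac7{11}\Big],
\end{equation}
which has the known dependence on $q$~\cite{BGKP,GKA}. The additive constant depends on the gauge.

To compare with Ref.~\cite{Hua} we restrict to equally spaced eigenvalues, $q_{jk}=(j-k)x/N$, for which $l=\sin(\pi x)/[N\sin(\pi x/N)]$. Then
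\begin{equation}\label{ZN}
Z(l)=16\pi^2\Big(\frac{dl}{dx}\Big)^{-2}\,\sum_{k=1}^{N-1}(N-k)\frac{k^2}{N^2}\,\kappa\Big(\frac{kx}N\Big).
\end{equation}
For $N=3$, where $l=(1+2\cos2\pi q)/3$, this is
\begin{equation}\label{Z3}
Z(l)=\frac{24\,[\kappa(q)+2\kappa(2q)]}{(1-l)(1+3l)} .
\end{equation}
The $SU(3)$ action of Ref.~\cite{Hua} is the tree-level part of Eq.~\eqref{Z3} at $g=1$.\footnote{The formula for general $N$ printed in Ref.~\cite{Hua} exceeds the tree-level part of Eq.~\eqref{ZN} by a factor $N^2$. At $N=3$ it differs by the same factor from the $SU(3)$ formula of that paper. Nothing below depends on this normalization.}

The gluon mass has a marked effect. As two eigenvalues meet, the massless expression behaves as $-11/(6q)$. The massive one behaves as $-1/(12q)$, so the pole is 22 times weaker. As an illustration take the fitted $SU(3)$ mass $M=2.75\,T$~\cite{Hua}, with $\mu=2\pi T$ and $Ng^2(\mu)=8$. The first three coefficients in the series are $0.131$, $0.016$ and $0.001$. Using $B_2\le\frac16$ and $\psi(q)+\psi(1-q)\ge-1/q-2.55$ for $q\le\frac12$, we get
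\begin{equation}
16\pi^2\kappa(q)\ge4.6-\frac1{12q}\qquad(0<q\le\tfrac12).
\end{equation}
Thus Eq.~\eqref{Lkin} is positive definite whenever all eigenvalue gaps exceed $0.02$. The massless weight~\eqref{massless} is already negative below $q\simeq0.16$.

In the $SU(3)$ confined vacuum, $16\pi^2\kappa(\frac13)=9.87-2.83=7.04$, so the loop correction is $-29\%$. It gives $Z(0)=3.2$, against $Z(0)=12$ at tree level with $g=1$. With the fitted slope $dM/dT=-5.77$~\cite{Hua}, one also finds $T\partial_T\ln Z\simeq-0.5$ at $l=0$.

The last term of Eq.~\eqref{Gamma2} is proportional to the classical field equation. It can be traded for an $O(g^2)$ redefinition of the $q_j$, which alters the two-loop potential. A complete next-to-leading bounce action must therefore combine Eq.~\eqref{kappa} with the two-loop potential in the same gauge~\cite{Reinosa2}.

\subsection{The effect of an arbitrary renormalization factor}

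A one-loop correction of this size means that higher orders need not be small. We now let $Z$ be any smooth positive function, and ask how small $\wt\beta$ can be for a given potential.

\subsubsection{A sharp bound on the inverse duration}

Fix a temperature between the spinodal and the critical temperature. Let $l_b$ be the top of the barrier, and write $\Delta=-u(0)>0$ and $w_0=w(0)$. We make three assumptions about the potential and none about the shape of $Z$.
\begin{itemize}
\item[(i)] $u$ increases on $[0,l_b]$ and decreases on $[l_b,l_f]$.
\item[(ii)] $w_0\ge0$, and $w$ is non-increasing on $[l_b,l_f]$.
\item[(iii)] On $[0,l_b]$, the graph of $w$ as a function of $u$ lies on or above the chord joining its end points.
\end{itemize}
For $l_b\le l_2<l_f$ put $u_2=u(l_2)$ and $w_2=w(l_2)$, and define
\begin{equation}\label{Jdef}
J(l_2)=\frac{w_0}{2\Delta}+\frac12\Big(\frac{w_0}\Delta+\frac{w_2}{u_2}\Big)(v+v^2+v^3),\qquad v=\Big(\frac{u_2}{\Delta+u_2}\Big)^{1/4}.
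\end{equation}
Then \emph{for every positive $Z$ with $|T\partial_T\ln Z|\le\nu$, the bounce satisfies}
\begin{equation}\label{bound}
\boxed{\ \frac{\wt\beta}{S}\ \ge\ J_*(T)-\frac32\,\nu,\qquad J_*(T)=\inf_{l_b\le l_2<l_f}J(l_2).\ }
\end{equation}
\emph{The function $J_*$ is optimal.} That is, there are smooth, positive, temperature-independent $Z(l)$ whose least-action bounce has $\wt\beta/S$ arbitrarily close to $J_*(T)$, at temperatures arbitrarily close to $T$ and for any prescribed value of $S$. Both statements are proved in Appendix~\ref{app:proof}.

The extremal bubble has a core of true vacuum surrounded by a thick shell in which $l=l_2$. The parameter $v$ is the ratio of the inner to the outer radius of the shell. This bubble arises when $Z$ is concentrated near $l_2$, so that the canonical field sees a square barrier of the kind solved by Duncan and Jensen~\cite{Duncan}. For $\Delta\ll u_2$ the shell is thin, and Eq.~\eqref{Jdef} reduces to the thin-wall value $2w_0/\Delta$.

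The proof of Eq.~\eqref{bound} uses only Eqs.~\eqref{sumrule} and~\eqref{beta} and the monotonicity of $l(r)$. The two equations hold for any positive kinetic matrix. The bound therefore also covers bubbles that leave the equal-eigenvalue line, provided that the potential depends on $l$ alone and that $l(r)$ is real and monotone.

\subsubsection{The Polyakov loop models}

The polynomial and quasi-particle potentials of Ref.~\cite{Hua} have the form
\begin{equation}\label{class}
\frac V{T^4}=t(T)\,s+P(s),\qquad s=l^2,\qquad \theta\equiv-T\frac{dt}{dT}>0 .
\end{equation}
With $z=l_f^2$ one has $w=\theta(z-s)$. Assumptions (i)--(iii) hold whenever $P'(s)$ first decreases and then increases. Appendix~\ref{app:explicit} verifies this for the polynomial model with $N=3,4,6,8$ and for the $SU(3)$ quasi-particle model. It also covers the Haar-measure model, which has the same form up to an overall factor.

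The polynomial potentials also satisfy $P'''>0$ and $P''''\le0$ on $(0,z]$. Under these two conditions the minimization over $l_2$ can be bounded analytically, with the result (Appendix~\ref{app:explicit})
\begin{equation}\label{explicit}
J_*(T)\ \ge\ 3.3\;\theta\;\frac{z^{3/10}\,[P'''(z)]^{1/10}}{\Delta^{3/5}\,[P''(z)]^{1/2}} .
\end{equation}
The right-hand side diverges at the critical temperature, where $\Delta\to0$. It also diverges at the spinodal, where $P''(z)\to0$. Its minimum in between is a floor that holds wherever nucleation happens to occur. A small kinetic term nucleates near the first end point and a large one near the second, and no shape of $Z(l)$ escapes both.

\subsubsection{The effect on the GWs}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{$\min_TJ_*$} & \multicolumn{2}{c|}{$\wt\beta$ at $S=140$}\\
\hline
Potential & at least & at most & floor, any $Z(l)$ & Ref.~\cite{Hua}, $Z\ne1$\\
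\hline
$N=3$ & 154 & 173 & $2.1\times10^4$ & $3.9\times10^4$\\
$N=4$ & 220 & 243 & $3.0\times10^4$ & $6.4\times10^4$\\
$N=6$ & 35.8 & 41.9 & $5.0\times10^3$ & $9.9\times10^3$\\
$N=8$ & 38.4 & 45.8 & $5.3\times10^3$ & $1.1\times10^4$\\
\hline
Ref.~\cite{Huber}, all $N\ge6$ & 103 & 116 & $1.4\times10^4$ & ---\\
\hline
\end{tabular}
\caption{The floor on $\wt\beta$ for the polynomial potentials at $\nu=0$. The lower limits follow from Eq.~\eqref{explicit}. The upper limits are values of Eq.~\eqref{Jdef} at the points given in Table~\ref{tab:data}. For $\nu\ne0$ the floor is lowered by $210\,\nu$.}
\label{tab:floor}
\end{table}

Table~\ref{tab:floor} lists the results for the nucleation condition $S=140$. The floor is proportional to the value chosen for $S$. The lower and upper limits agree within $20\%$, so little is lost in Eq.~\eqref{explicit}. A temperature dependence with $\nu\sim1$, as suggested by the one-loop result, changes the floor by a few percent at most.

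For a fast transition the sound-wave spectrum used in Ref.~\cite{Hua} has the peak
\begin{equation}
h^2\Omega_{sw}^{\rm peak}\propto\frac{v_w^2}{\wt\beta^{\,2}}\Big(\frac{\kappa_{sw}\alpha}{1+\alpha}\Big)^2 ,
\end{equation}
where $\alpha$ is the strength, $\kappa_{sw}$ the efficiency and $v_w$ the wall velocity. A floor on $\wt\beta$ is thus a ceiling on the signal. In all four cases the tree-level value of $\wt\beta$ in Ref.~\cite{Hua} is less than $2.2$ times the floor. \emph{At fixed $\alpha$ and $v_w$, no field-dependent correction to the kinetic term can raise the peak by a factor of five above the tree-level prediction for these potentials.} A second enhancement by one or two orders of magnitude is excluded.

The last row uses the more recent fit of Ref.~\cite{Huber}. There the potential for $N>6$ is a constant multiple of the $SU(6)$ potential. Equation~\eqref{Jdef} is unchanged when $u$ and $w$ are multiplied by the same constant, so one floor holds for all $N\ge6$. That reference found numerically, for constant $Z$, that the signal is largest at $N=20$. Our bound shows that $\wt\beta$ stays above $1.4\times10^4$ for every $N\geq6$ and every $Z(l)$.

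\section{The PL kinetic term in the chiral phase transition}\label{sec:chiral}

In the Polyakov--Nambu--Jona-Lasinio model the condensate $\sigma$ gives the quarks a mass $m(\sigma)$, and its kinetic term comes from the quark loop~\cite{Helmboldt}. Reference~\cite{Hua} used a diagonal kinetic matrix in $(\sigma,l)$ and found that the PL entry changes $S$ by about $2.5\%$. The same quark loop also generates an off-diagonal entry. Derivative expansions with a PL background~\cite{Megias} and mixing through the mass matrix~\cite{Nishimura} have been considered before. Here we need the term with one gradient of each field.

A quark of color $j$ has the shifted frequency $\omega=2\pi T(n+\frac12+q_j)$. Multiplying the Dirac operator by its $\gamma_5$ conjugate gives
\begin{equation}
H=-\nabla^2+\omega^2+m^2+X,\qquad X=\gamma_i\partial_im-i\gamma_i\gamma_4\partial_i\omega .
\end{equation}
Here $\tr X=0$ and $\tr X^2=4[(\grad m)^2+(\grad\omega)^2]$. Each color and flavor contributes $-\frac12\Tr\ln H$ to the action, and Eq.~\eqref{master} yields
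\begin{equation}\label{quark}
\mathcal L^{\,q}_{\rm kin}=N_f\sum_j\int_Q\bigg[\frac{(\grad m)^2+(\grad\omega)^2}{(Q^2+m^2)^2}-\frac43\,\frac{(m\grad m+\omega\grad\omega)^2}{(Q^2+m^2)^3}\bigg].
\end{equation}
The $(\grad m)^2$ part is the known kinetic term of the condensate. The $(\grad\omega)^2$ part contains the quark contribution to the running of $g$.

The cross term is ultraviolet finite. To evaluate it we use $\int_Q\omega(Q^2+m^2)^{-3}=-\frac14\partial_\varphi\int_Q(Q^2+m^2)^{-2}$ with $\varphi=2\pi Tq_j$, and then Eq.~\eqref{I2} with $q=q_j+\frac12$. The result is
\begin{equation}\label{mix}
\mathcal L_{\rm mix}=\frac{NN_f}{6\pi^2}\,m\sum_{k=1}^\infty(-1)^kK_0\Big(\frac{km}T\Big)\,\grad m\cdot\grad\,{\rm Re}\,l_k,\qquad l_k=\frac1N\sum_je^{2\pi ikq_j}.
\end{equation}

The smallness of the PL effect in Ref.~\cite{Hua} is traced there to the small change of $l$ across the bubble. Along a path $l(\sigma)$ the diagonal PL term is quadratic in $dl/d\sigma$, whereas Eq.~\eqref{mix} is linear in it. Parametrically, the mixing is therefore the leading gradient effect of the PL on the chiral bounce. Its $k=1$ term is positive when $l$ decreases as $m$ grows, and it then raises the action. We have not evaluated it on the numerical bounces of Ref.~\cite{Hua}.

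\section{Conclusion and discussion}\label{sec:concl}

We have computed the one-loop kinetic term of the PL in the massive theory that generates the quasi-particle potential. It is given in closed form for any $N$, without an ansatz for the eigenvalues. The gluon mass weakens its negative pole by a factor of 22.

We have also determined how far any correction can go. For a given potential, the infimum of $\wt\beta/S$ over all positive $Z(l)$ is given by the explicit function~\eqref{Jdef}. For the polynomial potentials the resulting floor is within about a factor of two of the tree-level values of $\wt\beta$. The unknown shape of the kinetic term can therefore no longer be a source of a much larger GW signal in these models.

Some limitations remain. The bound takes the potential as given, and it assumes a two-derivative action and the saddle-point form of the rate. It says nothing about the wall velocity. We have not verified its assumptions for the quasi-particle potential with $N>3$. Finally, a next-to-leading prediction for the spectrum requires solving the bounce equation with Eq.~\eqref{kappa} and the two-loop potential, and with Eq.~\eqref{mix} when quarks are present.

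\appendix

\section{Derivation of the one-loop renormalization factor}\label{app:loop}

We work in $3-2\epsilon$ spatial dimensions and include the $\overline{\rm MS}$ factor $(\mu^2e^{\gamma_E}/4\pi)^\epsilon$ in $\int_Q$. Consider $H=-\nabla^2+b^2(\bm x)+X(\bm x)$, where $X$ is a traceless matrix of first order in gradients. Expand $\frac12\Tr\ln H$ to second order in $\delta b^2+X$ about a constant $b^2$. This gives $-\frac14\tr(\delta b^2+X)^2$ times the bubble integral
\begin{equation}
\int_{\bm k}\int_0^1\frac{dy}{[\bm k^2+b^2+y(1-y)\bm p^2]^2}=\int_{\bm k}\frac1{(\bm k^2+b^2)^2}-\frac{\bm p^2}3\int_{\bm k}\frac1{(\bm k^2+b^2)^3}+\dots
\end{equation}
The two-derivative part of the action density is therefore
\begin{equation}\label{master}
\int_Q\bigg[\frac{\tr\bm 1}{12}\,\frac{(\grad b^2)^2}{(\bm k^2+b^2)^3}-\frac14\,\frac{\tr X^2}{(\bm k^2+b^2)^2}\bigg].
\end{equation}

For the gluons $b^2=\omega^2+M^2$, so $(\grad b^2)^2=4\omega^2(\grad\varphi)^2$. For $H_1$ we have $\tr\bm1=4-2\epsilon$ and $\tr X^2=8(\grad\varphi)^2$. For $H_0$ we have $\tr\bm 1=1$ and $X=0$. Integrating the last term of Eq.~\eqref{Gamma2} by parts, we find the one-loop coefficient of $(\grad\varphi)^2$:
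\begin{equation}\label{k1}
\kappa_1=\frac{3-2\epsilon}3\int_Q\frac{\omega^2}{(Q^2+M^2)^3}-2\int_Q\frac1{(Q^2+M^2)^2}-\frac13\int_Q\frac{\omega^2}{Q^6}-\frac12\,\partial_\varphi\!\int_Q\frac{\omega}{Q^2(Q^2+M^2)} .
\end{equation}

For the massive integrals we introduce a proper time $\tau$ and use Poisson resummation,
\begin{equation}
T\sum_ne^{-\tau\omega^2}=\frac1{\sqrt{4\pi\tau}}\sum_{k\in\mathbb Z}e^{-k^2/(4\tau T^2)}\cos2\pi kq ,
\end{equation}
together with its $\tau$ derivative. With $\zeta_k=kM/T$, and dropping terms of order $\epsilon$,
\begin{align}
\int_Q\frac1{(Q^2+M^2)^2}&=\frac1{16\pi^2}\Big[\frac1\epsilon+2\ln\frac\mu M+4\sum_{k\ge1}K_0(\zeta_k)\cos2\pi kq\Big],\label{I2}\\
\int_Q\frac{\omega^2}{(Q^2+M^2)^3}&=\frac1{64\pi^2}\Big[\frac1\epsilon+2\ln\frac\mu M+4\sum_{k\ge1}\big(K_0(\zeta_k)-\zeta_kK_1(\zeta_k)\big)\cos2\pi kq\Big].
\end{align}
The first two terms of Eq.~\eqref{k1} thus contribute to $16\pi^2\kappa_1$ the amount
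\begin{equation}\label{partA}
-\frac7{4\epsilon}-\frac72\ln\frac\mu M-\frac16-\sum_{k\ge1}\big[7K_0(\zeta_k)+\zeta_kK_1(\zeta_k)\big]\cos2\pi kq .
\end{equation}

In the massless term we do the spatial integral first, which gives $\int_Q\omega^2/Q^6=\frac14(1+2\epsilon)\int_Q1/Q^4$. The remaining frequency sum is a pair of Hurwitz zeta functions, with $\zeta(1+2\epsilon,q)=1/(2\epsilon)-\psi(q)+O(\epsilon)$. The contribution is
\begin{equation}\label{partB}
-\frac1{12}\Big[\frac1\epsilon+2\ln\frac\mu{4\pi T}-\psi(q)-\psi(1-q)+2\Big].
\end{equation}

The last term of Eq.~\eqref{k1} equals
\begin{equation}
\frac1{4M^2}\,\partial_\varphi^2\int_0^{M^2}dm^2\int_Q\frac1{Q^2+m^2}.
\end{equation}
The $\varphi$-dependent part of the inner integral is $(mT/2\pi^2)\sum_{k\ge1}k^{-1}K_1(km/T)\cos2\pi kq$. We use $\int_0^\zeta y^2K_1(y)\,dy=2-\zeta^2K_2(\zeta)$ and $\sum_{k\ge1}k^{-2}\cos2\pi kq=\pi^2B_2(q)$. The contribution is
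\begin{equation}\label{partC}
4\sum_{k\ge1}\Big[K_2(\zeta_k)-\frac2{\zeta_k^2}\Big]\cos2\pi kq=-\frac{8\pi^2T^2}{M^2}B_2(q)+4\sum_{k\ge1}K_2(\zeta_k)\cos2\pi kq .
\end{equation}

The total pole is $-11/(6\epsilon)$. It is cancelled by the usual counterterm, $g_0^{-2}=g^{-2}+11N/(48\pi^2\epsilon)$. Adding Eqs.~\eqref{partA}, \eqref{partB} and~\eqref{partC} to the tree-level term gives Eq.~\eqref{kappa}.

As $M\to0$, the integral~\eqref{I2} tends to its massless value. In the same limit $\sum_k\zeta_kK_1(\zeta_k)\cos2\pi kq\to-\frac12$, and Eq.~\eqref{partC} tends to $1$. The constants add up to $-\frac16+\frac12-\frac16+1=\frac76$, which gives Eq.~\eqref{massless}.

\section{The proof of the bound and of its sharpness}\label{app:proof}

\subsection{The lower bound}

By Eq.~\eqref{beta} it is enough to show that $W\ge J_*S$. Since $S=-2\,\mathcal U$, this is the statement
\begin{equation}\label{goal}
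\int_0^\infty dr\,r^2f\big(l(r)\big)\ge0,\qquad f=w+2J_*u .
\end{equation}
By (iii) we may replace $w$ on $[0,l_b]$ by its chord, because this can only lower $f$. After the replacement $f$ is an affine function of $u$ on $[0,l_b]$. By (ii), $w\ge0$ on $[l_b,l_f]$, and so $J_*\ge w_0/(2\Delta)\geq0$. It follows that $f(0)\le0\le f(l_b)$. By (i) and (ii), $f$ is non-increasing on $[l_b,l_f]$.

Let $R(l)$ be the radius at which the bounce takes the value $l$, with $R=0$ for $l\le l(0)$. This function is non-decreasing. For any $F$ with $F(l_f)=0$, exchanging the order of integration gives
\begin{equation}\label{layer}
n\int_0^\infty dr\,r^{n-1}F\big(l(r)\big)=-\int_0^{l_f}R^n\,dF .
\end{equation}
The sum rule~\eqref{sumrule} becomes $\int_0^{l_b}R^4\,du=\int_{l_b}^{l_f}R^4\,(-du)$. Rescaling $r$ does not change the sign in Eq.~\eqref{goal}. With $u_b=u(l_b)$, we may therefore normalize
\begin{equation}\label{norm}
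\int_0^{l_b}R^4\,du=\int_{l_b}^{l_f}R^4\,(-du)=\Delta+u_b .
\end{equation}

Consider first the interval $[0,l_b]$. There $du/(\Delta+u_b)$ is a probability measure, and the mean of $R^4$ is one. Since $R$ is monotone, $R(l_b)\ge1$. By Jensen's inequality the mean of $R^3$ is at most one. As $f$ is affine and non-decreasing in $u$,
\begin{equation}\label{near}
-\int_0^{l_b}R^3\,df\ \ge\ f(0)-f(l_b).
\end{equation}

Consider next the interval $[l_b,l_f)$. There $R^4-1$ is non-negative and non-decreasing. Hence $R^4(l)-1=\int\Theta(l-l_2)\,d\rho(l_2)$ for a positive measure $\rho$ on this interval, where $\Theta$ is the step function. Equation~\eqref{norm} gives
\begin{equation}
\int u_2\,d\rho=\int_{l_b}^{l_f}(R^4-1)(-du)=\Delta .
\end{equation}
So $dp=u_2\,d\rho/\Delta$ is a probability measure, and
\begin{equation}
R^4(l)=\int dp(l_2)\Big[1+\frac\Delta{u_2}\,\Theta(l-l_2)\Big].
\end{equation}
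The power $3/4$ is concave and $1+\Delta/u_2=v^{-4}$. Jensen's inequality therefore gives
\begin{equation}
R^3(l)\ge1+\int dp\,(v^{-3}-1)\,\Theta(l-l_2).
\end{equation}
Integrating against the positive measure $-df$ yields
\begin{equation}\label{far}
-\int_{l_b}^{l_f}R^3\,df\ \ge\ f(l_b)+\int dp\,(v^{-3}-1)f(l_2).
\end{equation}

Adding Eqs.~\eqref{near} and~\eqref{far}, and using Eq.~\eqref{layer} with $n=3$,
\begin{equation}\label{total}
3\int_0^\infty dr\,r^2f\ \ge\ \int dp\,\big[f(0)+(v^{-3}-1)f(l_2)\big].
\end{equation}
Finally, $\Delta=u_2(v^{-4}-1)$ implies the identities
\begin{align}
\Delta-(v^{-3}-1)u_2&=u_2v^{-4}(1-v),\\
w_0+(v^{-3}-1)w_2&=2u_2v^{-4}(1-v)\,J(l_2).
\end{align}
The bracket in Eq.~\eqref{total} thus equals $2u_2v^{-4}(1-v)[J(l_2)-J_*]$, which is non-negative. This proves Eq.~\eqref{bound}.

\subsection{Sharpness}

Fix a temperature $T_1$ and a point $l_2\in(l_b,l_f)$. Choose
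\begin{equation}
\sqrt{Z_\eta(l)}=\eta+\chi_0\,\delta_\eta(l-l_2),
\end{equation}
where $\chi_0>0$ and $\delta_\eta\ge0$ is smooth, has unit integral and is supported in $[-\eta,\eta]$. We determine the limit $\eta\to0$ of the least action~\eqref{CGM} for $T$ near $T_1$.

Take any monotone profile with $\mathcal U<0$, and let $r_1<r_2$ be the radii at which it crosses $l_2\mp\eta$. The canonical field changes by at least $\chi_0$ between these radii, and a harmonic function minimizes the gradient energy there. Also $u\ge-\Delta$ for $r<r_1$ and $u\ge0$ for $r>r_2$. Hence
\begin{equation}
\mathcal K\ge2\pi\chi_0^2\,\frac{r_1r_2}{r_2-r_1},\qquad
\mathcal U\ge\frac{4\pi}3\Big[-\Delta r_1^3+\big(u_2-O(\eta)\big)(r_2^3-r_1^3)\Big].
\end{equation}
Both inequalities are saturated up to $O(\eta)$ by the following trial profile. It has $l=0$ for $r<r_1$, a harmonic canonical field in the shell, and $l=l_f$ for $r>r_2$. The two remaining field intervals have canonical length $O(\eta)$. They are crossed in layers of thickness $\eta$, at a cost $O(\eta)$.

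With $v=r_1/r_2$, the minimization in Eq.~\eqref{CGM} reduces to maximizing $(1-v)^3(\Delta+u_2-u_2v^{-3})$. The only stationary point with $v<1$ is $v^4=u_2/(\Delta+u_2)$. Therefore
\begin{equation}
\lim_{\eta\to0}S_\eta(T)=S_\Box(T)=\frac{4\pi}3\,\frac{\chi_0^3}{\sqrt{2u_2}}\,\frac{v^2}{(1-v)^2}.
\end{equation}
Now $T\partial_Tu_2=w_2$ and $T\partial_T\Delta=-w_0$, so that $T\partial_T\ln v=\frac14(1-v^4)(w_2/u_2+w_0/\Delta)$. This gives
\begin{equation}
T\frac{d\ln S_\Box}{dT}=\frac12(1+v+v^2+v^3)\Big(\frac{w_2}{u_2}+\frac{w_0}\Delta\Big)-\frac{w_2}{2u_2}=J(l_2).
\end{equation}

The mean of $T\,d\ln S_\eta/dT$ over any small interval around $T_1$ thus converges to the mean of $J(l_2)$. At some temperature in the interval the derivative does not exceed its mean. Choosing $l_2$ near the minimizer, then the interval short and then $\eta$ small, brings $\wt\beta/S$ arbitrarily close to $J_*(T_1)$. Multiplying $Z_\eta$ by a constant sets $S$ to any prescribed value and leaves $\wt\beta/S$ unchanged.

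\section{The bound for the Polyakov loop potentials}\label{app:explicit}

\subsection{Verification of the assumptions}

Take the potential~\eqref{class} and suppose that $P'$ first decreases and then increases. The derivative $\partial_su=t+P'$ vanishes at $s_b=l_b^2$ and at $z$, and its minimum lies between them. This gives (i), and it shows that $u$ is increasing and concave in $s$ on $[0,s_b]$. There $s$ is a convex function of $u$, so $w=\theta(z-s)$ is concave in $u$. This gives (iii). Assumption (ii) is immediate.

For the polynomial potentials of Table~\ref{tab:pot}, $P'''>0$ on $(0,z_c]$, where $z_c$ is the value of $z$ at the critical temperature. Hence $P'$ is convex there. They also have $P''''\le0$.

For the $SU(3)$ quasi-particle model, $P$ is a positive multiple of $-(3q^2-10q^3+9q^4)$ up to a constant, with $0<q\le\frac13$. Thus
\begin{equation}
P'\propto\frac{q(1-2q)(1-3q)}{\sin3\pi q\,\cos\pi q}.
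\end{equation}
By the product formulas for the sine and cosine, $1/P'$ is a product of linear factors that are positive on this interval. So $P'$ is log-convex in $q$ and has a single minimum.

The Haar-measure potential is Eq.~\eqref{class} times a positive factor $\gamma(T)$, with $P=-\ln[(1-l)^3(1+3l)]$. Here $P'=6/[(1-l)(1+3l)]$, which has a single minimum at $l=\frac13$. The factor $\gamma$ adds $(T\partial_T\ln\gamma)\,u$ to $w$. By Eq.~\eqref{sumrule} this only shifts $\wt\beta/S$ by $-\frac12T\partial_T\ln\gamma$.

\subsection{Derivation of Eq.~\eqref{explicit}}

Put $\lambda=w_2/w_0=1-l_2^2/z\in(0,1)$ and $\xi=\lambda\Delta/u_2$. Then
\begin{equation}
J=\frac{\theta z}{2\Delta}\,(1+Y),\qquad Y=(1+\xi)(v+v^2+v^3),\qquad v^4=\frac\lambda{\lambda+\xi}\ge\frac\lambda{1+\xi}.
\end{equation}
Since $P''''\le0$, Taylor's theorem about $z$ gives $u_2\le\frac12P''(\lambda z)^2-\frac16P'''(\lambda z)^3$, with the derivatives taken at $z$. Because $u_2>0$, it follows that $\lambda<A$ and
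\begin{equation}\label{xi}
\xi\ge\frac{C}{\lambda(A-\lambda)},\qquad A=\frac{3P''}{zP'''},\qquad C=\frac{6\Delta}{z^3P'''} .
\end{equation}

We use three elementary inequalities:
\begin{equation}
v+v^2+v^3\ge2.46\,v^{3/2},\qquad 1+y\ge5\Big(\frac y4\Big)^{4/5},\qquad \lambda^{1/8}(A-\lambda)^{1/2}\le2\Big(\frac A5\Big)^{5/8}.
\end{equation}
In the first, the ratio $(v+v^2+v^3)/v^{3/2}$ has its minimum $2.4626$ at $v=(\sqrt{13}-1)/6$. The second is the inequality of arithmetic and geometric means. The third is saturated at $\lambda=A/5$. Applying them in turn, together with Eq.~\eqref{xi},
\begin{equation}
Y\ge2.46\,(1+\xi)^{5/8}\lambda^{3/8}\ge2.46\,\frac{5^{5/8}}2\,\xi^{1/2}\lambda^{3/8}\ge2.46\,\frac{5^{5/4}}4\,C^{1/2}A^{-5/8}.
\end{equation}
The second inequality with $y=Y$ then gives $1+Y\ge5.589\,C^{2/5}A^{-1/2}$, independently of $l_2$. Inserting $A$ and $C$ yields Eq.~\eqref{explicit}, since $\frac12\times5.589\times6^{2/5}\,3^{-1/2}>3.3$.

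\subsection{The entries of Table~\ref{tab:floor}}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Potential & $P(s)$ & $(b_0,b_1,b_2,b_3,b_4)$\\
\hline
$N=3$ & $-4.8s^{3/2}+4.53s^2$ & $(3.72,-5.73,8.49,-9.29,0.27)$\\
$N=4$ & $-2.46s^2+3.23s^3$ & $(9.51,-8.79,10.1,-12.2,0.489)$\\
$N=6$ & $-54.8s^2+97.3s^3-43.5s^4$ & $(16.6,-47.4,108,-147,51.9)$\\
$N=8$ & $-90.5s^2+157s^3-68.9s^4$ & $(28.7,-69.8,134,-180,56.1)$\\
\hline
Ref.~\cite{Huber}, $N=6$ & $-19.9s^2+36.9s^3-14.9s^4$ & $(22.8,-29.4,66.9,-96.3,29.8)$\\
\hline
\end{tabular}
\caption{The polynomial potentials, with $t=-\frac12\sum_nb_n(T_0/T)^n$. The first four rows are the fits of Ref.~\cite{Huang} as used in Ref.~\cite{Hua}.}
\label{tab:pot}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Potential & $z$ & $\Delta$ & $P''(z)$ & $P'''(z)$ & $\theta_{\min}$ & $z-l_2^2$ & $\theta$ at $z$\\
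\hline
$N=3$ & 0.217 & 0.02929 & 1.332 & 17.81 & 7.77 & 0.042 & 8.16\\
$N=4$ & 0.322 & 0.03939 & 1.320 & 19.38 & 11.6 & 0.046 & 12.02\\
$N=6$ & 0.309 & 0.6807 & 20.95 & 261.2 & 32.4 & 0.047 & 35.6\\
$N=8$ & 0.317 & 1.179 & 34.53 & 417.8 & 58.7 & 0.048 & 65.7\\
\hline
Ref.~\cite{Huber} & 0.281 & 0.2125 & 8.295 & 120.9 & 32.6 & 0.042 & 34.2\\
\hline
\end{tabular}
\caption{The points used for Table~\ref{tab:floor}. The last two columns enter only the upper limits.}
\label{tab:data}
\end{table}

We label the temperature by $z$, so that $t=-P'(z)$ and $\Delta=P(z)-zP'(z)$. Between the critical temperature and the spinodal, $\theta$ increases as $T$ falls. It is therefore at least the value $\theta_{\min}$ in Table~\ref{tab:data}. It remains to maximize the reciprocal of the last factor in Eq.~\eqref{explicit},
\begin{equation}
\Phi(z)=z^{9/10}\,(\Delta/z^2)^{3/5}\,(P'')^{1/2}\,(P''')^{-1/10}.
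\end{equation}

For $N=3$, $\Phi\propto l_f\,(2.4-4.53\,l_f)^{3/5}(18.12\,l_f-7.2)^{1/2}$, which is log-concave in $l_f$. In the other cases $\Delta/z^2$ and $P''$ are polynomials of degree at most two with real zeros, and $\Delta/z^2$ vanishes at $z_c$. The factor $P'''$ is constant, or linear with a zero $z_3>z_c$. Its contribution $\frac1{10}(z_3-z)^{-2}$ to $(\ln\Phi)''$ is outweighed by the term $-\frac35(z_c-z)^{-2}$. So $\Phi$ is log-concave in $z$.

A tangent to $\ln\Phi$ therefore bounds it on the whole interval. At each point of Table~\ref{tab:data} the slope is below $0.075$ in magnitude, and the interval extends less than $0.075$ in the uphill direction. The maximum of $\Phi$ thus exceeds its value at that point by less than $0.6\%$. The lower limits in Table~\ref{tab:floor} are $3.3\,\theta_{\min}/\Phi(z)$, reduced by $0.6\%$ and rounded down. The upper limits are Eq.~\eqref{Jdef} at the listed $z$ and $l_2$, rounded up.

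\end{document}
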